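\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\T}{\mathbf{T}}

\title{Thin distance-regular graphs and\\ the $Q$-polynomial property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a distance-regular graph of diameter $D\geq 3$. Call $\Gamma$ {\it thin} if, at every base vertex, all irreducible modules of the Terwilliger algebra are thin. We ask whether thinness forces the $Q$-polynomial property. Suppose that $\Gamma$ is thin and has no induced $K_{1,1,2}$, and that $D\geq 7$ in case $a_1>0$. We prove that either $\Gamma$ is $Q$-polynomial, or $\Gamma$ is bipartite and its halved graphs are thin and $Q$-polynomial. More precisely, a bipartite $\Gamma$ with $D\geq 4$ is thin if and only if its second largest eigenvalue and the numbers $k,c_2,c_3,c_4$ satisfy one explicit equation. A nonbipartite $\Gamma$ with $D\geq 7$ and no induced $K_{1,1,2}$ is thin if and only if it is a polygon, a folded cube, an Odd graph, a Hamming graph or a dual polar graph. We also prove that a geometric distance-regular graph is $Q$-polynomial if it is thin with respect to both its vertices and its lines.
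\end{abstract}

\section{Introduction}\label{s1}

Let $\Gamma$ be a distance-regular graph with vertex set $X$, diameter $D\geq 3$, intersection numbers $a_i,b_i,c_i$ and eigenvalues $k=\theta_0>\theta_1>\cdots>\theta_D$. (Definitions are collected in Sections~\ref{s2} and~\ref{s3}.) For $x\in X$, the Terwilliger algebra $\T(x)$ is generated by the adjacency matrix $A$ and the projections $E^*_0,\ldots,E^*_D$ onto the subconstituents of $x$. An irreducible $\T(x)$-module $W$ is {\it thin} if $\dim E^*_iW\leq 1$ for all $i$. The graph $\Gamma$ is {\it thin} if this holds for all $W$ and all $x$.

Bannai and Ito \cite{BI} conjectured that a primitive distance-regular graph of large diameter is $Q$-polynomial. The corresponding problem for thin graphs is as old as the algebra $\T(x)$; see the conjectures and problems that close \cite{T3}. It asks whether a thin graph of large diameter must be $Q$-polynomial, possibly after halving or folding.

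Much is known about individual thin modules. Terwilliger and Weng \cite{TW1} described those with endpoint $1$ by means of pseudo primitive idempotents, and Terwilliger \cite{T04} determined when all modules with endpoint $1$ are thin. For bipartite graphs, endpoint $2$ was treated by Curtin \cite{Cu} and by MacLean and Terwilliger \cite{MT}. Less is known about the graph itself. Dickie and Terwilliger \cite{DT} showed that a thin graph with $a_1=0$ is bipartite or almost bipartite. Collins bounded the girth \cite{Co1}, and compared an almost bipartite graph with its bipartite double \cite{Co2}. Suzuki \cite{Su1} showed that a thin graph of order $(s,t)$ is a near polygon, and studied its geometric girth. Recent classification work such as \cite{TKCP} takes the $Q$-polynomial property as a hypothesis.

In this paper we derive the $Q$-polynomial property from thinness. Call $\Gamma$ {\it kite-free} if it has no induced subgraph $K_{1,1,2}$. This class contains all graphs with $a_1=0$, all graphs with $c_2=1$ and all near polygons. Our main theorem solves the above problem for this class.

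\begin{thm}\label{main}
Assume that $\Gamma$ is thin and kite-free. If $a_1>0$, assume also that $D\geq 7$. Then at least one of (i), (ii) holds.
\begin{enumerate}
\item[(i)] $\Gamma$ is $Q$-polynomial.
\item[(ii)] $\Gamma$ is bipartite, and its halved graphs are thin and $Q$-polynomial.
\end{enumerate}
\end{thm}

We can say exactly which graphs occur. In the bipartite case, thinness turns out to be a property of the intersection array. Below, $L$ and $R$ are the lowering and raising matrices with respect to a base vertex.

\begin{thm}\label{bip}
Assume that $\Gamma$ is bipartite with $D\geq 4$, and put $\tau=(\theta_1^2-b_2)/(b_2b_3)$. Then
\begin{equation}\label{ineq}
b_2(1+\tau)\bigl(1+(c_4-c_3)\tau\bigr)\;\geq\; c_4(1+b_3\tau),
\end{equation}
and conditions (i)--(iii) are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma$ is thin.
\item[(ii)] For every base vertex, $LR$ commutes with $RL$.
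\item[(iii)] Equality holds in (\ref{ineq}).
\end{enumerate}
When they hold, each halved graph of $\Gamma$ is thin, and is $Q$-polynomial with respect to its second largest eigenvalue.
\end{thm}

The inequality comes from the Cauchy--Schwarz method of \cite{T95}; what is new is its connection with thinness. For example, the Foster graph has $\tau=1$ and (\ref{ineq}) reads $4>3$. A doubled Grassmann graph over $GF(q)$ has $\tau=1/q$ and a doubled Odd graph has $\tau=1$, and both attain equality. For $D\geq 5$ these two families are not $Q$-polynomial (see \cite{Mi}), so case (ii) of Theorem~\ref{main} is needed.

\begin{thm}\label{class}
Assume that $\Gamma$ is kite-free and not bipartite. Assume that $D\geq 4$ if $a_1=0$, and that $D\geq 7$ if $a_1>0$. Then (i), (ii) are equivalent.
\begin{enumerate}
\item[(i)] $\Gamma$ is thin.
\item[(ii)] $\Gamma$ is the $(2D+1)$-gon, the folded $(2D+1)$-cube, an Odd graph, a Hamming graph or a dual polar graph.
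\end{enumerate}
\end{thm}

We do not settle the problem for graphs with kites, nor do we treat the case $a_1>0$, $D\leq 6$. We do obtain one result that applies to such graphs, at the price of a stronger thinness assumption. A {\it Delsarte clique} is a clique with $1-k/\theta_D$ vertices. Thinness with respect to a clique is defined as for a vertex, using the distance to the clique \cite{Su2}.

\begin{thm}\label{geom}
Let $\mathcal C$ be a set of Delsarte cliques of $\Gamma$ that covers every edge the same positive number of times. Assume that $\Gamma$ is thin, and also thin with respect to each member of $\mathcal C$. Then $\Gamma$ is $Q$-polynomial with respect to $\theta_1$.
\end{thm}

The proofs rest on two ideas. First, thinness forces the eigenvectors in Terwilliger's balanced set condition to vanish at all vertices equidistant from two given vertices. A nodal domain argument then determines these eigenvectors. Second, in a thin graph the raising matrix is injective on the lower half of the subconstituents. Using this at two adjacent base vertices yields strong geometric information.

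Sections~\ref{s2} and~\ref{s3} contain background and some facts about thin modules. The nodal domain argument is in Section~\ref{s4}, and Theorem~\ref{bip} is proved in Section~\ref{s5}. Sections~\ref{s6} and~\ref{s7} deal with near polygons. Theorems~\ref{main} and~\ref{class} are proved in Section~\ref{s8}, and Theorem~\ref{geom} in Section~\ref{s9}.

\section{Preliminaries}\label{s2}

Our general references are \cite{BCN,DKT}. Write $\partial$ for the distance in $\Gamma$, and put $\Gamma_i(x)=\{y\in X\mid\partial(x,y)=i\}$. Distance-regularity means that each $y\in\Gamma_i(x)$ has $c_i$, $a_i$, $b_i$ neighbors in $\Gamma_{i-1}(x)$, $\Gamma_i(x)$, $\Gamma_{i+1}(x)$ respectively, where these numbers depend only on $i$. Put $k_i=|\Gamma_i(x)|$. The space $V=\C^X$ carries the Hermitean form for which the coordinate vectors $\hat y$ $(y\in X)$ are orthonormal.

The distance matrices $A_0,\ldots,A_D$ form a basis of the Bose--Mesner algebra $\M$, and $A=A_1$. The primitive idempotents $E_0,\ldots,E_D$ form a second basis, with $AE_j=\theta_jE_j$. For $\theta\in\C$ define $\sigma_i=\sigma_i(\theta)$ by $\sigma_0=1$ and
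\begin{equation}\label{rec}
c_i\sigma_{i-1}+a_i\sigma_i+b_i\sigma_{i+1}=\theta\sigma_i\qquad(0\leq i\leq D-1).
\end{equation}
Thus $\sigma_i(\theta)$ is a polynomial of degree $i$ in $\theta$. Put
\[
K(\theta)=\sum_{i=0}^D\sigma_i(\theta)A_i .
\]
In the language of \cite{TW1}, this is a {\it pseudo primitive idempotent} for $\theta$. The matrix $K(\theta_j)$ is a positive multiple of $E_j$, and the $\sigma_i(\theta_j)$ are the {\it cosines} of $\theta_j$. From (\ref{rec}) we get, for all $\eta,\theta\in\C$,
\begin{equation}\label{local}
1+\eta\,\sigma_1(\theta)-(1+\eta)\sigma_2(\theta)
=\frac{(k-\theta)\bigl(b_1+(1+\eta)(1+\theta)\bigr)}{kb_1}.
\end{equation}
For $\eta\neq-1$ we write $\widetilde\eta=-1-b_1/(1+\eta)$.

The cosine sequence of $\theta_j$ has exactly $j$ sign changes \cite[Section~4.1]{BCN}. So the cosines of $\theta_D$ alternate in sign. Moreover
\begin{equation}\label{mono}
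\sigma_0(\theta_1)>\sigma_1(\theta_1)>\cdots>\sigma_D(\theta_1).
\end{equation}
Indeed, (\ref{rec}) gives $k_ib_i(\sigma_i-\sigma_{i+1})=(k-\theta_1)\sum_{h\leq i}k_h\sigma_h$. The sum is positive for $i<D$, because its terms change sign once and it vanishes for $i=D$.

If $\Gamma$ is bipartite, then $A_2$ induces a graph on each color class. These are the {\it halved graphs}; they are distance-regular of diameter $\lfloor D/2\rfloor$. We call $\Gamma$ {\it almost bipartite} if $a_i=0$ for $i<D$ and $a_D\neq0$.

\section{The Terwilliger algebra and its thin modules}\label{s3}

Fix $x\in X$. Let $E^*_i=E^*_i(x)$ be the diagonal $(0,1)$-matrix that projects $V$ onto the span of $\{\hat y\mid y\in\Gamma_i(x)\}$. Let $\T=\T(x)$ be the algebra generated by $A$ and the $E^*_i$. We have $A=L+F+R$, where
\[
L=\sum_iE^*_{i-1}AE^*_i,\qquad F=\sum_iE^*_iAE^*_i,\qquad R=\sum_iE^*_{i+1}AE^*_i .
\]
Note that $R=L^t$, and that $F=0$ if $\Gamma$ is bipartite. The space $V$ is an orthogonal direct sum of irreducible $\T$-modules. The {\it endpoint} of such a module $W$ is the least $i$ with $E^*_iW\neq0$. Just one irreducible module has endpoint $0$, and it is thin \cite{T1}.

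Let $\theta\neq k$ be an eigenvalue, and put $A^*=\sum_i\sigma_i(\theta)E^*_i$. The {\it diagram} of $\theta$ is the graph on the eigenvalues in which distinct $\theta_i,\theta_j$ are adjacent when $E_iA^*E_j\neq0$. This happens exactly when the corresponding Krein parameter is nonzero \cite[Lemma~3.2]{T1}. The only neighbor of $k$ is $\theta$. The graph $\Gamma$ is {\it $Q$-polynomial with respect to $\theta$} if the diagram is a path. Whether $\Gamma$ is $Q$-polynomial therefore depends only on the algebra $\M$.

\begin{lem}\label{conn}
If the cosines of $\theta$ are mutually distinct, then the diagram of $\theta$ is connected.
\end{lem}
\begin{proof}
Let $P$ be the sum of the $E_j$ over one component. Then $P$ commutes with $A^*$, and hence with $E^*_0$, which is a polynomial in $A^*$. So $P\hat x\in\C\hat x$. As $P$ is a nonzero idempotent of $\M$, this gives $P=I$.
\end{proof}

The definitions above and Lemma~\ref{conn} make sense for every positive diameter, and we will apply them to halved graphs. The next lemma collects standard consequences of thinness; compare \cite{T1,T3}.

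\begin{lem}\label{thin}
If $\Gamma$ is thin, then (i)--(iv) hold for $0\leq i\leq D$.
\begin{enumerate}
\item[(i)] $E^*_i\T E^*_i$ is commutative. If $B$ is a real linear combination of products of $A,E^*_0,\ldots,E^*_D$, then $E^*_iBE^*_i$ is symmetric.
\item[(ii)] $FRE^*_iV\subseteq RE^*_iV$.
\item[(iii)] The kernel of $L$ on $E^*_iV$ is the sum of the spaces $E^*_iW$, where $W$ is irreducible with endpoint $i$. In particular, it is $F$-invariant.
\item[(iv)] If $2i<D$, then $R$ is injective on $E^*_iV$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $W$ be an irreducible module with endpoint $r$. It has an orthonormal basis $w_r,\ldots,w_{r+d}$ with $w_h\in E^*_hW$, in which $A$ is a real tridiagonal matrix with nonzero entries next to the diagonal. This gives (ii), (iii) and the first claim of (i). For the second claim, note that $E^*_iBE^*_i$ acts on each $W$ as a real multiple of $E^*_i$. So it is Hermitean, and it is also real.

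For (iv), consider
\[
\langle K(\theta)w_r,w_r\rangle=\sum_{h\leq \min(2r,D)}\sigma_h(\theta)\langle A_hw_r,w_r\rangle .
\]
This is a nonzero polynomial in $\theta$ of degree at most $2r$. So at most $2r$ of the vectors $E_jw_r$ vanish, and $d\geq D-2r$. If $E^*_iW\neq0$ and $2i<D$, then $r+d\geq D-r\geq D-i>i$. Hence $Rw_i\neq0$.
\end{proof}

We need the following result of Terwilliger and Weng.

\begin{thm}\label{tw}{\rm \cite[Theorem~1.2, Corollary~3.5]{TW1}}
Assume that $\Gamma$ is thin. Let $v\in E^*_1V$ have entry sum $0$ and satisfy $Fv=\eta v$.
\begin{enumerate}
\item[(i)] If $\eta\neq-1$, then $K(\widetilde\eta)v\in E^*_DV$.
\item[(ii)] If $\eta=-1$, then $E^*_iA_{i+1}v=0$ for $1\leq i\leq D-1$.
\end{enumerate}
\end{thm}

In \cite{TW1} the vector lies in a single thin irreducible module with endpoint $1$. Our $v$ is a sum of such vectors, all with the same $\eta$. The scalar $\widetilde\eta$ in Theorem~\ref{tw} need not be an eigenvalue of $\Gamma$. For endpoint $2$ the situation is more rigid.

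\begin{lem}\label{true}
Assume that $\Gamma$ is thin. Let $0\neq v\in E^*_2V$ satisfy $Lv=0$, $Fv=\eta v$, and $E^*_2A_hv=0$ for all $h\geq3$. Then $E^*_2A_2v=-(1+\eta)v$. Moreover $\eta\neq-1$, and $\widetilde\eta$ is an eigenvalue of $\Gamma$.
\end{lem}
\begin{proof}
The entry sum of $Lv$ is $c_2$ times that of $v$. So $\sum_hA_hv=0$, which gives the first claim. Consequently $E^*_2K(\theta)v=\lambda(\theta)v$, where $\lambda(\theta)$ is the scalar (\ref{local}).

By Lemma~\ref{thin}(iii), $v$ has a nonzero orthogonal projection $v'$ on some irreducible module $W$ with endpoint $2$. The projection commutes with $\T$, so $E^*_2K(\theta)v'=\lambda(\theta)v'$. Since $W$ is thin, $\dim W\leq D-1$. Hence $E_jW=0$ for some $j$ with $1\leq j\leq D$. Then $\lambda(\theta_j)=0$, that is, $b_1+(1+\eta)(1+\theta_j)=0$.
\end{proof}

\section{Eigenvectors that vanish on a bisector}\label{s4}

The following lemma is a form of the classical nodal domain argument.

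\begin{lem}\label{nodal}
Let $\Delta$ be a finite connected bipartite graph, and let $y,z$ be distinct vertices in the same color class. Let $Y$, $N$, $Z$ be the sets of vertices $w$ for which $\partial_\Delta(w,z)-\partial_\Delta(w,y)$ is positive, zero, negative respectively. Let $\varphi,\psi$ be real vectors in the same eigenspace of $\Delta$. Assume that
\begin{enumerate}
\item[(a)] $\varphi$ is positive on $Y$, zero on $N$ and negative on $Z$;
\item[(b)] $\psi$ is zero on $N$;
\item[(c)] $\varphi_y=-\varphi_z$ and $\psi_y=-\psi_z$.
\end{enumerate}
Then $\psi$ is a scalar multiple of $\varphi$.
\end{lem}
\begin{proof}
The difference $\partial_\Delta(w,z)-\partial_\Delta(w,y)$ is even, and it changes by at most $2$ along an edge. So no edge joins $Y$ to $Z$. Since $\varphi$ and $\psi$ vanish on $N$, their restrictions to $Y$ lie in one eigenspace of the subgraph induced on $Y$. This subgraph is connected, because a shortest path from $w\in Y$ to $y$ stays in $Y$. The eigenspace contains a positive vector, so it has dimension $1$ by the Perron--Frobenius theorem. Thus $\psi=c\varphi$ on $Y$ for some $c$. In the same way $\psi=c'\varphi$ on $Z$, and (c) gives $c=c'$.
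\end{proof}

We will apply the lemma to the following vectors. For $y,z\in X$ and $0\leq i,j\leq D$, put
\[
p_{ij}(y,z)=\sum_{u\in\Gamma_i(y)\cap\Gamma_j(z)}\hat u\;-\sum_{u\in\Gamma_j(y)\cap\Gamma_i(z)}\hat u ,
\]
and let
\begin{equation}\label{phipsi}
\varphi=K(\theta_1)(\hat y-\hat z),\qquad \psi=K(\theta_1)\,p_{ij}(y,z).
\end{equation}
Both vectors lie in $E_1V$. By (\ref{mono}), $\varphi_w$ has the sign of $\partial(w,z)-\partial(w,y)$. The two sums in $p_{ij}(y,z)$ have equally many terms, so (c) holds. Thinness will supply (b).

\section{The proof of Theorem~\ref{bip}}\label{s5}

Throughout this section $\Gamma$ is bipartite and $D\geq4$. Write $K=K(\theta_1)$ and $\sigma_i=\sigma_i(\theta_1)$, and put $\delta_i=\sigma_i-\sigma_{i+2}$ for $0\leq i\leq D-2$. By (\ref{mono}), each $\delta_i$ is positive.

\begin{lem}\label{cs}
The inequality (\ref{ineq}) holds. Given $y,z\in X$ with $\partial(y,z)=4$, it is an equality if and only if $Kp_{13}(y,z)$ is a scalar multiple of $K(\hat y-\hat z)$. In that case the scalar is $c_4/\beta$, where $\beta=(\delta_0+\delta_2)/\delta_1$.
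\end{lem}
\begin{proof}
Write $p=p_{13}(y,z)$. The sets $\Gamma_1(y)\cap\Gamma_3(z)$ and $\Gamma_3(y)\cap\Gamma_1(z)$ each consist of $c_4$ vertices at mutual distance $2$. A vertex of one set is at distance $2$ from $c_3$ vertices of the other, and at distance $4$ from the rest. Therefore
\begin{align*}
\langle K(\hat y-\hat z),\hat y-\hat z\rangle&=2(\delta_0+\delta_2),\\
\langle Kp,\hat y-\hat z\rangle&=2c_4\delta_1,\\
\langle Kp,p\rangle&=2c_4\bigl(\delta_0+(c_4-c_3)\delta_2\bigr).
\end{align*}
Since $K$ is a positive multiple of an orthogonal projection, the Cauchy--Schwarz inequality gives
\begin{equation}\label{ineq2}
(\delta_0+\delta_2)\bigl(\delta_0+(c_4-c_3)\delta_2\bigr)\geq c_4\delta_1^2,
\end{equation}
with the stated case of equality. From (\ref{rec}) we have $\theta_1\delta_0=b_2\delta_1$ and $\theta_1\delta_1=\delta_0+b_3\delta_2$. Hence $\delta_2=\tau\delta_0$ and $b_2\delta_1^2=(1+b_3\tau)\delta_0^2$. Multiplying (\ref{ineq2}) by $b_2/\delta_0^2$ yields (\ref{ineq}).
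\end{proof}

\begin{prop}\label{comm}
Suppose that $LR$ and $RL$ commute for every base vertex. Then equality holds in (\ref{ineq}).
\end{prop}
\begin{proof}
Take $y,z$ with $\partial(y,z)=4$, and define $\varphi,\psi$ by (\ref{phipsi}) using $p_{13}(y,z)$. By Lemmas~\ref{nodal} and~\ref{cs}, it is enough to show that $\psi_w=0$ whenever $\partial(w,y)=\partial(w,z)$. Call this common distance $i$, and put
\[
n_y=|\Gamma_1(y)\cap\Gamma_3(z)\cap\Gamma_{i-1}(w)|,\qquad
n_z=|\Gamma_3(y)\cap\Gamma_1(z)\cap\Gamma_{i-1}(w)| .
\]
Every neighbor of $y$ or $z$ is at distance $i-1$ or $i+1$ from $w$. So we only need $n_y=n_z$.

Take $w$ as the base vertex. There are $c_2c_3n_y$ walks of length $4$ from $y$ to $z$ whose first step enters $\Gamma_{i-1}(w)$. These walks are also counted by the $(y,z)$-entry of
\[
R^2L^2+(RL)^2+(RL)(LR).
\]
Likewise, the $(z,y)$-entry is $c_2c_3n_z$. The matrices $R^2L^2$, $RL$ and $LR$ are symmetric, and the last two commute. So the displayed matrix is symmetric, and $n_y=n_z$.
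\end{proof}

For the next three results we assume that equality holds in (\ref{ineq}). Fix $x\in X$ and put $A^*=\sum_i\sigma_iE^*_i$.

\begin{lem}\label{relation}
There is a real number $\varrho$ such that
\begin{equation}\label{rel}
\beta\,(AA^*A^3-A^3A^*A)=A^*(A^4-\varrho A^2)-(A^4-\varrho A^2)A^* .
\end{equation}
\end{lem}
\begin{proof}
The $(y,z)$-entry of $AA^*A_3-A_3A^*A$ is the $x$-entry of $Kp_{13}(y,z)$. It vanishes unless $\partial(y,z)$ is $2$ or $4$. If $\partial(y,z)=2$, then $p_{13}(y,z)=A(\hat y-\hat z)$, so $Kp_{13}(y,z)=\theta_1K(\hat y-\hat z)$. If $\partial(y,z)=4$, then Lemma~\ref{cs} applies. Hence
\[
AA^*A_3-A_3A^*A=A^*B-BA^*,\qquad B=\theta_1A_2+c_4\beta^{-1}A_4 .
\]
Multiply this by $\beta c_2c_3$. The result follows because $c_1\cdots c_iA_i$ is a monic polynomial in $A$ of degree $i$, all of whose terms have the parity of $i$.
\end{proof}

\begin{lem}\label{path}
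The projections onto the eigenspaces of $A^2$ can be ordered $P_0,P_1,\ldots,P_d$ so that $P_0,P_1$ belong to $k^2,\theta_1^2$ and $P_iA^*P_j=0$ for $|i-j|>1$. Moreover
\begin{equation}\label{six}
E^*_iA^2A^*A^4E^*_i=E^*_iA^4A^*A^2E^*_i\qquad(0\leq i\leq D).
\end{equation}
\end{lem}
\begin{proof}
Let $\lambda,\mu$ be adjacent in the diagram of $\theta_1$, with $\lambda^2\neq\mu^2$. Multiply (\ref{rel}) on the left and right by their primitive idempotents, and cancel $\mu^2-\lambda^2$. This gives
\begin{equation}\label{conic}
\lambda^2-\beta\lambda\mu+\mu^2=\varrho .
\end{equation}
Conjugation by $\sum_i(-1)^iE^*_i$ sends $A$ to $-A$ and fixes $A^*$. So $\lambda\mapsto-\lambda$ is an automorphism of the diagram. Identify each $\lambda$ with $-\lambda$, and discard loops and repeated edges. The resulting graph is connected by Lemma~\ref{conn}. Its valencies are at most $2$, because (\ref{conic}) is quadratic in $\mu$. The only neighbor of $\pm k$ is $\pm\theta_1$. So this graph is a path starting with $\pm k,\pm\theta_1$, which proves the first claim.

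It follows that $A^2A^*A^4-A^4A^*A^2$ is a linear combination of the matrices
\[
P_jA^*P_{j+1}-P_{j+1}A^*P_j=(P_0+\cdots+P_j)A^*-A^*(P_0+\cdots+P_j).
\]
Each of these vanishes when multiplied on both sides by $E^*_i$. This proves (\ref{six}).
\end{proof}

\begin{prop}\label{isthin}
Every irreducible $\T(x)$-module is thin.
\end{prop}
\begin{proof}
We first substitute $A=L+R$ in (\ref{rel}) and read off three blocks. For $1\leq i\leq D-1$, multiplying on both sides by $E^*_i$ gives $\beta\delta_{i-1}(RLLR-LRRL)E^*_i=0$. Hence
\begin{equation}\label{c1}
(RL)(LR)E^*_i=(LR)(RL)E^*_i .
\end{equation}
Let $4\leq m\leq D$. Multiplying on the left by $E^*_{m-4}$ and on the right by $E^*_m$ gives $\beta\delta_{m-3}=\delta_{m-4}+\delta_{m-2}$, since $L^4E^*_m\neq0$. Now multiply on the left by $E^*_{m-2}$ and on the right by $E^*_m$. The coefficient of $RL^3E^*_m$ in the resulting relation is $\beta\delta_{m-3}-\delta_{m-2}=\delta_{m-4}\neq0$. Hence
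\begin{equation}\label{c2}
RL^3E^*_m\in\operatorname{span}\{LRL^2,\;L^2RL,\;L^3R,\;L^2\}\,E^*_m .
\end{equation}

Let $W$ be an irreducible module. We may assume that $E^*_0W=0$. Let $e$ be maximal with $E^*_eW\neq0$. If $e=1$, then $AW=0$ and $\dim W=1$. So assume that $e\geq2$. For $v\in E^*_eW$ we have, because $E^*_{e+2}W=0$,
\begin{align*}
E^*_eA^2A^*A^4v&=\sigma_{e-2}E^*_eA^6v-\delta_{e-2}E^*_eA^2E^*_eA^4v,\\
E^*_eA^4A^*A^2v&=\sigma_{e-2}E^*_eA^6v-\delta_{e-2}E^*_eA^4E^*_eA^2v .
\end{align*}
By (\ref{six}), $E^*_eA^2E^*_e$ and $E^*_eA^4E^*_e$ commute on $E^*_eW$. They act there as $RL$ and $(RL)^2+R^2L^2$. So $RL$ and $R^2L^2$ have a common eigenvector $v_0\in E^*_eW$. Put $v_j=L^jv_0$, and note that $Rv_0=0$.

We claim that $Rv_j\in\C v_{j-1}$ for all $j\geq1$. We have $Rv_1=\alpha v_0$ for some $\alpha$. If $\alpha=0$, then $\|v_1\|^2=\langle Rv_1,v_0\rangle=0$ and the claim is clear. Otherwise $LRv_1=\alpha v_1$, and (\ref{c1}) gives
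\[
\alpha Rv_2=(RL)(LR)v_1=(LR)(RL)v_1=LR^2L^2v_0\in\C v_1 .
\]
Now let $j\geq3$ with $v_j\neq0$. Then $e-j\geq1$, so $v_{j-3}\in E^*_mW$ with $m=e-j+3\geq4$. By (\ref{c2}), $Rv_j$ is a linear combination of $LRv_{j-1}$, $L^2Rv_{j-2}$, $L^3Rv_{j-3}$ and $v_{j-1}$. By induction, all four vectors lie in $\C v_{j-1}$. This proves the claim.

Thus the $v_j$ span a nonzero submodule of $W$, which must be $W$. Since $v_j\in E^*_{e-j}V$, the module $W$ is thin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bip}]
The inequality is in Lemma~\ref{cs}. The implications (i)$\Rightarrow$(ii), (ii)$\Rightarrow$(iii) and (iii)$\Rightarrow$(i) follow from Lemma~\ref{thin}(i), Proposition~\ref{comm} and Proposition~\ref{isthin} respectively.

Assume that (i)--(iii) hold. Take any $x\in X$, and let $\Gamma'$ be the halved graph containing $x$. Its adjacency matrix is the restriction of $(A^2-kI)/c_2$. So its primitive idempotents are the restrictions of $P_0,\ldots,P_d$, and $P_1$ belongs to its second largest eigenvalue. The cosines of this eigenvalue are $\sigma_0,\sigma_2,\sigma_4,\ldots$, so its diagram is defined by the restriction of $A^*$. By Lemmas~\ref{conn} and~\ref{path}, the diagram is a connected spanning subgraph of a path. Hence it is a path.

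Finally, let $\T'$ be the Terwilliger algebra of $\Gamma'$ at $x$, and let $W'$ be an irreducible $\T'$-module. Each nonzero $E^*_{2i}W'$ is an irreducible module for $E^*_{2i}\T'E^*_{2i}$. This algebra is contained in $E^*_{2i}\T E^*_{2i}$ and so is commutative. Hence $\dim E^*_{2i}W'\leq1$, and $\Gamma'$ is thin.
\end{proof}

\section{Near polygons}\label{s6}

Assume that $\Gamma$ is kite-free, and put $s=a_1+1$. Each edge lies in a unique maximal clique, which has $s+1$ vertices and is called a {\it line}. A vertex with two neighbors on a line lies on that line. We call $\Gamma$ a {\it near polygon} if it has the following property.

\begin{quote}
(NP) If a line $\ell$ is at distance at most $D-1$ from a vertex $w$, then exactly one vertex of $\ell$ is nearest to $w$.
\end{quote}

In this case $a_i=a_1c_i$ for $i\leq D-1$ \cite[Theorem~6.4.1]{BCN}. A near polygon is a {\it near $2D$-gon} if no line is at distance $D$ from a vertex. This happens exactly when $-k/s$ is an eigenvalue \cite[Proposition~4.4.6]{BCN}.

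The next lemma is due to Dickie and Terwilliger \cite{DT} for $a_1=0$, and to Suzuki \cite{Su1} in general. Pseudo primitive idempotents give a short proof.

\begin{lem}\label{np}
If $\Gamma$ is thin and kite-free, then it is a near polygon.
\end{lem}
\begin{proof}
Suppose that (NP) fails for $\ell$ and $w$. Let $x\in\ell$ be nearest to $w$, and put $i=\partial(w,x)$, so that $1\leq i\leq D-1$. For a line $m$ through $x$, put $m^\pm=|m\cap\Gamma_{i\pm1}(w)|$. At most one of $m^+,m^-$ is nonzero.

Take $x$ as the base vertex. For distinct $y,z\in\ell\setminus\{x\}$, Theorem~\ref{tw}(ii) applies to $\hat y-\hat z$. It shows that $y\in\Gamma_{i+1}(w)$ if and only if $z\in\Gamma_{i+1}(w)$. Since $\ell\setminus\{x\}$ meets $\Gamma_i(w)$, we get $\ell^+=0$. Clearly $\ell^-=0$ as well.

For another line $m$ through $x$, let $v$ be the characteristic vector of $m$ minus that of $\ell$. Then $Fv=(s-1)v$, and $\widetilde{s-1}=-k/s$. Write $\sigma_h=\sigma_h(-k/s)$. By Theorem~\ref{tw}(i), the $w$-entry of $K(-k/s)v$ vanishes, so
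\[
m^-(\sigma_{i-1}-\sigma_i)+m^+(\sigma_{i+1}-\sigma_i)=0 .
\]
Some line has $m^->0$ and some line has $m^+>0$. Hence $\sigma_{i-1}=\sigma_i=\sigma_{i+1}$. As $-k/s\neq k$, (\ref{rec}) shows that this common value is $0$. Running (\ref{rec}) backwards gives $\sigma_0=0$, a contradiction.
\end{proof}

We will use two known characterizations. The second one combines work of several authors, including Brouwer and Wilbrink \cite{BW} and De Bruyn \cite{DB}.

\begin{thm}\label{k1}{\rm \cite[Theorem~1.1]{TW2}}
Let $\Gamma$ be a near polygon with $a_1>0$ and $c_2>1$. Then $\theta_1\leq b_1/(c_2-1)-1$. Equality holds if and only if $\Gamma$ is a Hamming graph or a dual polar graph, and in that case $\Gamma$ is $Q$-polynomial.
\end{thm}

\begin{thm}\label{k2}{\rm \cite[Theorem~9.11]{DKT}}
Let $\Gamma$ be a near $2D$-gon with $a_1>0$ and $D\geq4$. If $c_2\geq3$ or $(c_2,c_3)=(2,3)$, then $\Gamma$ is a Hamming graph or a dual polar graph.
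\end{thm}

\section{The second subconstituent}\label{s7}

Throughout this section $\Gamma$ is thin and kite-free, with $s=a_1+1\geq2$ and $D\geq7$. Property (NP) holds by Lemma~\ref{np}. The base vertex $x$ is arbitrary, and we will use the lemmas below at several base vertices.

For $u\in\Gamma_2(x)$, let $\mathcal L(u)$ be the set of lines through $x$ that contain a neighbor of $u$. It has $c_2$ members. By (NP), a neighbor of $x$ is within distance $2$ of $u$ if and only if it lies on a line of $\mathcal L(u)$. Partition $\Gamma_2(x)$ into {\it classes} according to the value of $\mathcal L(u)$. Thus $u$ is in the class of $y$ if and only if every common neighbor of $x$ and $y$ is within distance $2$ of $u$.

\begin{lem}\label{classes}
\begin{enumerate}
\item[(i)] Adjacent vertices of $\Gamma_2(x)$ lie in the same class.
\item[(ii)] A vertex of $\Gamma_3(x)$ has at most one neighbor in each class.
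\end{enumerate}
\end{lem}
\begin{proof}
(i) This is clear from the description of the classes just given.

(ii) Suppose that $w\in\Gamma_3(x)$ has distinct neighbors $u,u'$ in one class, and let $\ell\in\mathcal L(u)$. The neighbors of $u$ and $u'$ on $\ell$ are both nearest to $w$, so they coincide. Thus $u,u'$ have $c_2$ common neighbors in $\Gamma_1(x)$, in addition to $w$. This is too many if $\partial(u,u')=2$. If $u,u'$ are adjacent, it produces an induced $K_{1,1,2}$.
\end{proof}

The next proposition is the key step. It is the only place where we need $D$ to be as large as $7$.

\begin{prop}\label{key}
Let $y\in\Gamma_2(x)$ and $w\in\Gamma_3(x)$ satisfy $\partial(y,w)=2$. Then $y$ and $w$ have exactly one common neighbor in $\Gamma_2(x)$.
\end{prop}
\begin{proof}
Let $Y$ be the class of $y$. By Lemma~\ref{thin}(ii), there is a vector $v\in E^*_2V$ with
\[
Rv=FR\hat y .
\]
We show that $v$ is supported on $Y$. Let $z$ be a common neighbor of $x$ and $y$. Both $v$ and $Av=Lv+Fv+FR\hat y$ are supported on vertices within distance $2$ of $x$ or of $y$, and hence within distance $3$ of $z$. Therefore
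\[
E^*_4(z)AE^*_3(z)v=E^*_4(z)Av=0 .
\]
Since $D>6$, Lemma~\ref{thin}(iv) at the base vertex $z$ gives $E^*_3(z)v=0$. So the support of $v$ is within distance $2$ of every such $z$, and it is contained in $Y$.

By Lemma~\ref{classes}, $y$ and $w$ have at most one common neighbor in $\Gamma_2(x)$. Suppose that they have none. Then all their common neighbors lie in $\Gamma_3(x)$, so the $w$-entry of $FR\hat y$ is positive. Hence $w$ has a neighbor $u\in Y$ with $v_u\neq0$. Note that $u\neq y$.

Let $m$ be the line through $u$ and $w$. The $s$ vertices of $m\setminus\{u\}$ lie in $\Gamma_3(x)$. By Lemma~\ref{classes}(ii), the vector $Rv=FR\hat y$ takes the nonzero value $v_u$ at each of them. So they are all within distance $2$ of $y$. As $s\geq2$, (NP) shows that $m$ contains a neighbor $p$ of $y$. Then $p$ is a common neighbor of $y$ and $w$, so $p\in\Gamma_3(x)$. But $p$ has the two neighbors $u,y$ in $Y$, contrary to Lemma~\ref{classes}(ii).
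\end{proof}

\begin{cor}\label{c3}
We have $c_3=1+c_2(c_2-1)$.
\end{cor}
\begin{proof}
Fix $y\in\Gamma_2(x)$. By Proposition~\ref{key} and Lemma~\ref{classes}, the set $\Gamma_3(x)\cap\Gamma_2(y)$ has $a_2b_2$ vertices. Each of them has $c_2-1$ common neighbors with $y$ in $\Gamma_3(x)$. On the other hand, each of the $b_2$ neighbors of $y$ in $\Gamma_3(x)$ has $a_3-a_1$ neighbors in this set. So $a_3-a_1=(c_2-1)a_2$. Now use $a_i=a_1c_i$ and $a_1\neq 0$.
\end{proof}

\begin{cor}\label{down}
If distinct $y,u\in\Gamma_2(x)$ have a common neighbor in $\Gamma_3(x)$, then they have a common neighbor in $\Gamma_1(x)$.
\end{cor}
\begin{proof}
Let $w\in\Gamma_3(x)$ be a common neighbor, and let $w'$ be a third vertex on the line $m$ through $u$ and $w$. Then $w'\in\Gamma_3(x)$ and $y\notin m$, so $\partial(y,w')=2$. By Proposition~\ref{key}, some $y'\in\Gamma_2(x)$ is adjacent to $y$ and $w'$. By (NP), the line through $y$ and $y'$ contains a vertex $z\in\Gamma_1(x)$. This vertex is at distance $2$ from both $w$ and $w'$, so it has a neighbor on $m$. The neighbor is not in $\Gamma_3(x)$, so it is $u$.
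\end{proof}

Now fix a class $Y$, and let $\mathcal L$ be its set of lines. Let $U$ be the space of vectors $v$ that are supported on $Y$ and satisfy $Lv=0$.

\begin{lem}\label{gate}
Let $u\in\Gamma_2(x)\setminus Y$.
\begin{enumerate}
\item[(i)] If $u$ has no neighbor on a line of $\mathcal L$, then $\partial(u,y)=4$ for all $y\in Y$.
\item[(ii)] If $u$ has a neighbor $z$ on a line of $\mathcal L$, then $\partial(u,y)=1+\partial(z,y)$ for all $y\in Y$.
\item[(iii)] For all $v\in U$ and all $h$, the $u$-entry of $A_hv$ is $0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $y\in Y$, and let $z$ be a common neighbor of $x$ and $y$. Then $\partial(u,z)=3$. Suppose that $\partial(u,y)\leq3$. By (NP), the line through $z$ and $y$ contains a vertex $y'$ with $\partial(u,y')=2$, and $y'\in Y$. Apply Corollary~\ref{down} at the base vertex $u$ to the pair $x,y'$, whose common neighbor $z$ lies in $\Gamma_3(u)$. We obtain a vertex adjacent to $u$, $x$ and $y'$. It lies on a line of $\mathcal L$, a contradiction.

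(ii) We have $\partial(z,y)\in\{1,2\}$, and $\partial(u,y)\geq2$ by Lemma~\ref{classes}(i). So we need only exclude the case $\partial(z,y)=\partial(u,y)=2$. In that case $x,z,u$ is a path in $\Gamma_2(y)$. Hence $x$ and $u$ lie in the same class with respect to the base vertex $y$. So every common neighbor of $x$ and $y$ is within distance $2$ of $u$. This means that $u\in Y$, a contradiction.

(iii) Since $Lv=0$, the entries of $v$ sum to $0$ over $Y$, and also over $Y\cap\Gamma_1(z)$ for each $z\in\Gamma_1(x)$. The claim now follows from (i) and (ii).
\end{proof}

\begin{lem}\label{c2big}
We have $c_2\geq2$.
\end{lem}
\begin{proof}
Suppose that $c_2=1$. Take $y\in Y$, let $z$ be its neighbor in $\Gamma_1(x)$, and let $y'$ be a third vertex on the line $m$ through $y$ and $z$. Then $v=\hat y-\hat y'$ lies in $U$.

We claim that each $u\in Y\setminus\{y,y'\}$ is equidistant from $y$ and $y'$. If not, then one of them, say $y$, is the vertex of $m$ nearest to $u$. In particular $u\notin m$. Since $\partial(u,z)\leq2$, the vertex $u$ is adjacent to $y$. By (NP), the line through $u$ and $y$ meets $\Gamma_1(x)$. As $c_2=1$, it contains $z$ and equals $m$, a contradiction.

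By the claim and Lemma~\ref{gate}(iii), we have $Fv=-v$ and $E^*_2A_hv=0$ for $h\geq2$. This contradicts Lemma~\ref{true}.
\end{proof}

\begin{lem}\label{U}
Any two vertices of $Y$ are at distance at most $2$, and $U\neq0$.
\end{lem}
\begin{proof}
Suppose that $u,y\in Y$ and $\partial(u,y)\geq3$. The $c_2$ common neighbors of $x$ and $u$ are within distance $2$ of $y$. So they lie in $\Gamma_2(y)$, and $u\in\Gamma_3(y)$. With respect to the base vertex $y$, they all lie in the class of $x$. As $c_2\geq2$, this contradicts Lemma~\ref{classes}(ii).

Put $q=c_2-1$. We show that $|Y|\geq s^2q$. Fix distinct $\ell,\ell'\in\mathcal L$, and take $z\in\ell\setminus\{x\}$ and $z'\in\ell'\setminus\{x\}$. First, $z$ has a neighbor $y\in Y$. Indeed, if $y_0\in Y$ is not adjacent to $z$, then $y_0$ and $z$ have $c_2\geq 2$ common neighbors. Only one of these is in $\Gamma_1(x)$, and the others are in $Y$.

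Apart from $x$, the vertices $z,z'$ have $q$ common neighbors, all in $\Gamma_2(x)$. Suppose that one of them is not in $Y$. Then $z$ and $z'$ have the same neighbors in $Y$, by Lemma~\ref{gate}(ii). So $z'$ has $s\geq2$ neighbors on the line through $z$ and $y$. This is impossible, since $\partial(z,z')=2$. Hence all $q$ of them lie in $Y$. The $s^2$ pairs $z,z'$ give disjoint sets of such vertices, so $|Y|\geq s^2q$.

If $v$ is supported on $Y$, then $Lv$ is supported on the $sc_2$ neighbors of $x$ on the lines of $\mathcal L$, and it has the same sum on each of these lines. So $Lv$ lies in a space of dimension $sc_2-q$. Therefore
\[
\dim U\geq s^2q-(sc_2-q)=q(s^2-s+1)-s\geq(s-1)^2>0 .\qedhere
\]
\end{proof}

\begin{prop}\label{thick}
$\Gamma$ is a Hamming graph or a dual polar graph.
\end{prop}
\begin{proof}
By Lemmas~\ref{thin}(iii) and~\ref{classes}(i), $U$ is $F$-invariant. Choose $0\neq v\in U$ with $Fv=\eta v$. By Lemmas~\ref{gate}(iii) and~\ref{U}, we have $E^*_2A_hv=0$ for $h\geq3$. So Lemma~\ref{true} applies: $E^*_2A_2v=-(1+\eta)v$, and $\widetilde\eta$ is an eigenvalue of $\Gamma$.

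We have $E^*_2A^2v=\eta^2v+LRv$. By Lemma~\ref{classes}(ii), $LRv$ agrees with $b_2v$ on $Y$. Apply $A^2=kI+a_1A+c_2A_2$ to $v$ and compare the entries on $Y$. This gives
\[
\eta^2+b_2=k+(s-1)\eta-c_2(1+\eta).
\]
Since $k-b_2=sc_2$, this says that $(\eta+c_2)(\eta-s+1)=0$.

If $\eta=-c_2$, then $\widetilde\eta=b_1/(c_2-1)-1$ is an eigenvalue less than $k$. So equality holds in Theorem~\ref{k1}, and we are done. If $\eta=s-1$, then $\widetilde\eta=-k/s$ is an eigenvalue, so $\Gamma$ is a near $2D$-gon. By Lemma~\ref{c2big} and Corollary~\ref{c3}, either $c_2\geq3$ or $(c_2,c_3)=(2,3)$. So Theorem~\ref{k2} applies.
\end{proof}

\section{The proofs of Theorems~\ref{main} and~\ref{class}}\label{s8}

One case remains to be treated.

\begin{prop}\label{almost}
If $\Gamma$ is thin and almost bipartite, then it is $Q$-polynomial.
\end{prop}
\begin{proof}
The bipartite double $\Delta$ of $\Gamma$ is distance-regular of diameter $2D+1$ \cite[Theorem~1.11.1]{BCN}. Fix a base vertex of $\Delta$, lying over $x\in X$. For $0\leq i\leq D$, the subconstituents of $\Delta$ with indices $i$ and $2D+1-i$ each project bijectively onto $\Gamma_i(x)$. Consider the two products of the raising and lowering matrices of $\Delta$ on either of these subconstituents. In terms of $\Gamma$, they are $LR$ and $RL$ if $i<D$, and $F^2$ and $RL$ if $i=D$. They commute by Lemma~\ref{thin}(i).

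By Theorem~\ref{bip}, a halved graph of $\Delta$ is $Q$-polynomial. Identify its vertex set with $X$. Its $j$th distance matrix is then $A_{2j}$ if $2j\leq D$, and $A_{2D+1-2j}$ otherwise. So its Bose--Mesner algebra is $\M$, and $\Gamma$ is $Q$-polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $a_1>0$, then (i) holds by Proposition~\ref{thick} and Theorem~\ref{k1}. Let $a_1=0$. By Lemma~\ref{np}, $\Gamma$ is almost bipartite or bipartite. In the first case (i) holds by Proposition~\ref{almost}. In the second case (ii) holds. For $D\geq4$ this is Theorem~\ref{bip}, and for $D=3$ the halved graphs are complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
(i)$\Rightarrow$(ii). If $a_1>0$, use Proposition~\ref{thick}. If $a_1=0$, then $\Gamma$ is almost bipartite and $Q$-polynomial, by Lemma~\ref{np} and Proposition~\ref{almost}. By Lang and Terwilliger \cite[Theorem~1.1]{LT}, such a graph with $D\geq4$ is the $(2D+1)$-gon, the folded $(2D+1)$-cube or an Odd graph.

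(ii)$\Rightarrow$(i). Hamming graphs and dual polar graphs are thin by \cite[Section~6]{T3}. The other three families are almost bipartite and $Q$-polynomial, and all such graphs are thin \cite{CMT}.
\end{proof}

\section{The proof of Theorem~\ref{geom}}\label{s9}

We use Terwilliger's balanced set theorem \cite[Theorem~3.3]{T95}, which reads as follows. Let $\theta$ be an eigenvalue with $\sigma_h(\theta)\neq1$ for $1\leq h\leq D$. Then $\Gamma$ is $Q$-polynomial with respect to $\theta$ if and only if $K(\theta)p_{ij}(y,z)$ is a scalar multiple of $K(\theta)(\hat y-\hat z)$ for all $y,z,i,j$.

\begin{proof}
Write $K=K(\theta_1)$, $\sigma_h=\sigma_h(\theta_1)$ and $s=-k/\theta_D$. Let $C\in\mathcal C$ have characteristic vector $\chi$. Since $|C|=s+1$, we have $\langle K(\theta_D)\chi,\chi\rangle=0$, and so $K(\theta_D)\chi=0$. Read this equation at a vertex $u$ at distance $h$ from $C$, and recall that the cosines of $\theta_D$ alternate in sign. It shows that $h<D$, and that $n_h=|C\cap\Gamma_h(u)|$ depends only on $h$ and satisfies $0<n_h<s+1$. So the $u$-entry of $K\chi$ is
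\[
g_h=n_h\sigma_h+(s+1-n_h)\sigma_{h+1}.
\]
By (\ref{mono}), $g_0>g_1>\cdots>g_{D-1}$.

Let $\Delta$ be the bipartite incidence graph of $X$ and $\mathcal C$, and let $H$ be the $X\times\mathcal C$ incidence matrix. If each edge lies in $n$ members of $\mathcal C$, then $HH^t=n(A-\theta_DI)$. Put $\lambda=\sqrt{n(\theta_1-\theta_D)}$. Every $v\in E_1V$ extends to the vector $(v,\lambda^{-1}H^tv)$ in the $\lambda$-eigenspace of $\Delta$. For $y,w\in X$ and $C\in\mathcal C$, we have $\partial_\Delta(y,w)=2\partial(y,w)$ and $\partial_\Delta(y,C)=2\partial(y,C)+1$.

Fix distinct $y,z\in X$ and indices $i,j$. Extend the vectors $\varphi,\psi$ of (\ref{phipsi}) to $\Delta$ as above. Condition (a) of Lemma~\ref{nodal} holds because the sequences $\sigma_h$ and $g_h$ are strictly decreasing. We have already noted that (c) holds.

To check (b), let $C\in\mathcal C$ be at distance $h$ from both $y$ and $z$. Let $E^*_l(C)$ be the projection onto the span of the vertices at distance $l$ from $C$, and put
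\[
B=A_i\Bigl(\sum_lg_lE^*_l(C)\Bigr)A_j .
\]
Then $\lambda\psi_C=\langle p_{ij}(y,z),K\chi\rangle=B_{yz}-B_{zy}$. The proof of Lemma~\ref{thin}(i) applies unchanged to the algebra generated by $A$ and the $E^*_l(C)$. So $E^*_h(C)BE^*_h(C)$ is symmetric, and $\psi_C=0$. If $w\in X$ is equidistant from $y$ and $z$, the same argument with $\sum_l\sigma_lE^*_l(w)$ gives $\psi_w=0$.

By Lemma~\ref{nodal}, $\psi$ is a scalar multiple of $\varphi$. The balanced set theorem now shows that $\Gamma$ is $Q$-polynomial with respect to $\theta_1$.
\end{proof}

\end{document}
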